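# Almost triangular Markov chains: a proof by partial sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fredes and Marckert proved that an irreducible Markov chain on ℕ whose downward jumps have size one has a unique invariant measure, given by principal minors of $I-U$. We give a proof of about a dozen lines. The partial sums of the invariance equations form a triangular matrix. Its row sums give positivity, and its diagonal gives the formula. The same computation yields their hitting formulas and recurrence criteria without the matrix-tree theorem or heaps of cycles. One of those criteria needs an extra hypothesis, which we identify.

## 1. The theorem and its known proofs

Let $\mathbb N=\{0,1,2,\dots\}$. A transition matrix $U$ is *almost upper triangular* if $U_{ij}=0$ for $i>j+1$. A transition matrix $L$ is *almost lower triangular* if $L_{ij}=0$ for $j>i+1$. Throughout, $U$ and $L$ are irreducible matrices of these types, indexed by $\mathbb N$ unless stated otherwise. Put
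$$q_j=U_{j,j-1}\quad(j\ge1),\qquad p_j=L_{j,j+1}\quad(j\ge0).$$
These numbers are positive, since the corresponding steps are the only ways out of $[j,\infty)$ and of $[0,j]$, respectively.

For a matrix $M$, let $M_{[r,s]}$ be the submatrix with rows and columns $r,\dots,s$, and write
$$\Delta_M(r,s)=\det\big(I-M_{[r,s]}\big),\qquad \Delta_M(r,r-1)=1 .$$
An *invariant measure* of $M$ is a nonzero row vector $\pi$ with entries in $[0,\infty)$ such that $\pi M=\pi$.

**Theorem 1** (Fredes–Marckert [1, Theorem 2.1]). *Up to a constant factor, $U$ has exactly one invariant measure. It is strictly positive, and*
$$\pi_a=\pi_0\,\frac{\Delta_U(0,a-1)}{q_1\cdots q_a}\qquad(a\ge1).\tag{1}$$
*The chain is positive recurrent if and only if $\sum_{a\ge1}\Delta_U(0,a-1)/(q_1\cdots q_a)<\infty$.*

### Previous proofs

I know of three proofs of the full statement. Numbering refers to the arXiv versions.

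1. The shortest is the first proof in [1]. It establishes a cofactor expansion for almost triangular determinants (Lemma 1.1) and turns it into a recurrence for the leading minors (Lemma 2.3). It then substitutes (1) into the invariance equations. Positivity comes separately from the forest form of the matrix-tree theorem (Proposition 1.4 and Remark 2.2).
2. The second proof in [1, §2.1.1] applies the Markov chain tree theorem to finite truncations. It decomposes their spanning trees and passes to the limit using a convergence theorem (Theorem 2.9).
3. The extension to chains on trees [2, Theorem 2.1] also proceeds by decomposing spanning trees.

The hitting formulas behind the recurrence criteria in [1] use a further tool, Viennot's inversion formula for heaps of cycles, together with a last-passage decomposition.

Several related ideas are classical. Balance of flow across a cut [3, Chapter 1] gives a recursion for invariant measures of such chains. See [4, §5] for bounded jumps in continuous time. Recurrence criteria in terms of recursively defined sequences are given in [5, 6]. Evaluating an almost triangular determinant by solving the associated recursion is Hyman's method [7, Chapter 7]. Gaussian elimination on $I-P$ underlies the state reduction algorithm for Markov chains [8].

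### What is new

The contribution is the proof. I claim no novelty for the theorem or for the classical ideas just listed, and none of those results is assumed. The observation is that the invariance equations already triangularize $I-U$, and that positivity and (1) can both be read from the resulting matrix.

| Step | Shortest earlier proof [1] | This note |
|---|---|---|
| Formula (1) | Cofactor expansion, recurrence for minors, substitution | Product of the diagonal of a triangular matrix $R$ |
| Positivity | Matrix-tree theorem | The rows of $R$ sum to zero |
| Hitting formulas | Path decomposition, heaps of cycles | The computation for (1), reindexed |

The proof of Theorem 1 quotes one textbook fact, which the earlier proofs also use: an irreducible chain is positive recurrent if and only if it has an invariant probability measure [9, Theorem 1.7.7].

Section 2 is the complete proof. Sections 3 and 4 treat the other theorems in the "Main theorems" section of [1].

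## 2. Proof of Theorem 1

Let $A=I-U$. The last nonzero entry in column $j$ of $A$ is $A_{j+1,j}=-q_{j+1}$. Hence the equation $\pi A=0$ reads
$$\sum_{i\le j}\pi_iA_{ij}=q_{j+1}\pi_{j+1}\qquad(j\ge0).\tag{2}$$
This linear recursion has exactly one solution for each value of $\pi_0$. Fix $\pi_0>0$ and form the partial sums
$$R_{kj}=\sum_{i\le k}\pi_iA_{ij}.$$
For $k>j$ this is the whole sum $(\pi A)_j=0$. So, by (2), **$R$ is upper triangular, with $R_{kk}=q_{k+1}\pi_{k+1}$.**

*Positivity.* Row $k$ of $R$ is a finite combination of rows of $A$, so it sums to zero. That is,
$$q_{k+1}\pi_{k+1}=-\sum_{j>k}R_{kj}=\sum_{i\le k<j}\pi_iU_{ij}.$$
By irreducibility, some $U_{ij}$ with $i\le k<j$ is positive. By induction, every $\pi_k$ is positive.

*The formula.* Row $k$ of $R$ is $\pi_k$ times row $k$ of $A$, plus a combination of earlier rows of $A$. Therefore
$$\pi_0\cdots\pi_{a-1}\,\det A_{[0,a-1]}=\det R_{[0,a-1]}=(q_1\pi_1)\cdots(q_a\pi_a).$$
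Cancelling $\pi_1\cdots\pi_{a-1}$ gives (1).

Finally, the invariant measures are the positive multiples of $\pi$. One of them is a probability measure exactly when $\sum_a\pi_a<\infty$, which is the stated criterion. ∎

## 3. Hitting probabilities and recurrence

The determinant step did not use the row sums of $U$. We record it in general form. It is the identity behind Hyman's method.

**Lemma 2.** *Let $M$ be a real matrix indexed by $[0,n]$, with $M_{ij}=0$ for $i>j+1$. Suppose that $y_0,\dots,y_n>0$ satisfy $y_j=\sum_i y_iM_{ij}$ for $0\le j<n$. Then*
$$y_0\,\Delta_M(0,a-1)=y_a\prod_{j=1}^aM_{j,j-1}\qquad(0\le a\le n).$$

*Proof.* The matrix $R_{kj}=\sum_{i\le k}y_i(I-M)_{ij}$, for $0\le k,j<a$, is upper triangular with diagonal entries $y_{k+1}M_{k+1,k}$. By row operations, its determinant is also $y_0\cdots y_{a-1}\Delta_M(0,a-1)$. Equate the two values and cancel. ∎

For either chain, let $\tau$ be the first time $t\ge1$ at which it is at $0$. Let $\sigma_b$ be the first time at which it is in $[b,\infty)$. For $0<x<b$ put
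$$u_b(x)=\mathbb P^U_x(\tau<\sigma_b),\qquad v_b(x)=\mathbb P^L_x(\sigma_b<\tau).$$

Write $h(x)=\mathbb P_x(\tau<\infty)$. We use three standard facts about irreducible chains on $\mathbb N$.

* The chain is recurrent if and only if $h(x)=1$ for all $x\ge1$. Necessity is [9, Theorem 1.5.7], and sufficiency follows by conditioning on the first step from $0$.
* $\mathbb P_x(\tau<\sigma_b)\to h(x)$ as $b\to\infty$, because a finite path is bounded.
* The chain almost surely leaves any finite set. Indeed, from each point of the set it can leave within a fixed number of steps, with probability bounded below.

### The lower case

**Theorem 3** ([1, Theorem 2.12]). *For $0<x<b$,*
$$v_b(x)=\frac{\Delta_L(1,x-1)}{\Delta_L(1,b-1)}\,p_x\cdots p_{b-1}.$$
*The matrix $L$ is recurrent if and only if $p_1\cdots p_{b-1}/\Delta_L(1,b-1)\to0$ as $b\to\infty$.*

*Proof.* Write $v=v_b$ and set $v(b)=1$. For $0<x<b$ we have $v(x)\ge p_x\cdots p_{b-1}>0$, and conditioning on the first step gives $v(x)=\sum_{t=1}^bL_{xt}v(t)$. Apply Lemma 2 with $n=b-1$, $y_i=v(i+1)$ and $M_{ij}=L_{j+1,i+1}$:
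$$v(1)\,\Delta_L(1,x-1)=v(x)\,p_1\cdots p_{x-1}\qquad(1\le x\le b).$$
The right side is positive. Dividing by the case $x=b$ gives the formula.

Since $h(0)=1-p_0+p_0h(1)$, recurrence is equivalent to $h(1)=1$. The criterion follows because $v_b(1)=1-\mathbb P_1(\tau<\sigma_b)\to1-h(1)$. ∎

### The upper case

Theorem 2.4 in the arXiv version of [1] gives a formula for $u_b(x)$. It also asserts that $U$ is recurrent if and only if $u_b(1)\to1$. The formula is correct, but the criterion fails without a further hypothesis. (I have not compared the journal version on this point.)

**Counterexample.** Take $U_{0,2}=U_{1,0}=1$, and $U_{i,i-1}=1/3$, $U_{i,i+1}=2/3$ for $i\ge2$. This chain is irreducible, and $u_b(1)=1$ for every $b\ge2$. It is transient, since $h(2)=1/2$ by gambler's ruin.

The missing hypothesis is the following.

> **(H)** From state $1$, the chain can reach arbitrarily large states without visiting $0$.

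**Theorem 4.**

(a) *For $0<x<b$,*
$$u_b(x)=\frac{\Delta_U(x+1,b-1)}{\Delta_U(1,b-1)}\,q_1\cdots q_x .$$

(b) *If (H) holds, then $U$ is recurrent if and only if $u_b(1)=q_1\Delta_U(2,b-1)/\Delta_U(1,b-1)\to1$. If (H) fails, then $u_b(1)=1$ for all large $b$, whether or not $U$ is recurrent.*

(c) *In all cases, $U$ is recurrent if and only if $\Delta_U(0,b-1)/\Delta_U(1,b-1)\to0$.*

Part (b) proves the criterion of [1] for every matrix for which it is true. Part (c), which is the usual Green function criterion written with determinants, covers the rest.

*Proof.* (a) Write $u=u_b$ and set $u(0)=1$. Then $u(x)\ge q_1\cdots q_x>0$, and conditioning on the first step gives
$$u(x)=\sum_{t=0}^{b-1}U_{xt}\,u(t)\qquad(0<x<b).\tag{3}$$
Apply Lemma 2 with $n=b-1$, $y_i=u(n-i)$ and $M_{ij}=U_{n-j,n-i}$:
$$u(b-1)\,\Delta_U(x+1,b-1)=u(x)\,q_{x+1}\cdots q_{b-1}\qquad(0\le x<b).$$
The right side is positive. Dividing by the case $x=0$ gives the formula.

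(b) We have $u_b(1)\to h(1)$, and recurrence implies $h(1)=1$. Conversely, assume (H) and $h(1)=1$. From $1$ the chain can reach any $x\ge1$ without visiting $0$: it goes above $x$ and then descends by unit steps. If $c>0$ is the probability of such a path, then
$$0=1-h(1)\ge c\,(1-h(x)).$$
So $h(x)=1$ for all $x\ge1$, and the chain is recurrent.

If (H) fails, the set $S$ of states reachable from $1$ without visiting $0$ is finite. The chain almost surely leaves $S$, and it can do so only by moving to $0$. Hence $u_b(1)=1$ for $b>\max S$.

(c) In $I-U_{[0,b-1]}$, add $u(t)$ times column $t$ to column $0$, for each $0<t<b$. By (3), column $0$ becomes $(e_b,0,\dots,0)^{\mathsf T}$, where
$$e_b=1-\sum_{t<b}U_{0t}\,u(t)=1-\mathbb P_0(\tau<\sigma_b).$$
Thus $\Delta_U(0,b-1)/\Delta_U(1,b-1)=e_b\to1-h(0)$. ∎

## 4. The remaining theorems of [1, §2]

**Finite lower chains** ([1, Theorem 2.16]). *If $L$ is indexed by $[0,s]$, its invariant distribution $\eta$ satisfies $\eta_a\propto\Delta_L(a+1,s)\,p_0\cdots p_{a-1}$.*

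As for any finite irreducible chain, $\eta$ exists and is positive. Lemma 2 with $n=s$, $y_i=\eta_{s-i}$ and $M_{ij}=L_{s-i,s-j}$ gives
$$\eta_s\,\Delta_L(a+1,s)=\eta_a\,p_a\cdots p_{s-1}.$$
Multiply by $p_0\cdots p_{a-1}$. ∎

The four determinantal formulas, for $\pi$, $v_b$, $u_b$ and $\eta$, are therefore one identity. They differ only by transposing the matrix, reversing the order of the states, or both.

**Truncations** ([1, Theorem 2.9]). *Let $U^{(n)}$ be the chain on $[0,n]$ obtained by redirecting to $n$ every jump above $n$, and let $\rho^{(n)}$ be its invariant distribution. A nonzero measure is invariant for $U$ if and only if it is a pointwise limit of multiples $c_n\rho^{(n)}$. Moreover, $U$ is positive recurrent with invariant distribution $\rho$ if and only if $\rho^{(n)}$ converges pointwise to the probability measure $\rho$.*

Columns $0,\dots,n-1$ are unchanged by the truncation, so $\rho^{(n)}$ satisfies (2) for $j<n$. Hence
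$$\rho^{(n)}_a=\frac{\pi_a}{\pi_0+\dots+\pi_n}\qquad(0\le a\le n).$$
The pointwise limits of multiples of $\rho^{(n)}$ are thus exactly the multiples of $\pi$. The sequence $\rho^{(n)}$ itself tends to $\pi/\sum_a\pi_a$ if this sum is finite, and to $0$ otherwise. ∎

**Infinite lower chains** ([1, Theorem 2.11]). *The solutions of $Lf=f$ are the constants. Up to scaling, $L$ may have no invariant measure, exactly one, or several.*

This is included for completeness, and the argument follows [1]. Since $p_j>0$ for all $j$, the equation $Lf=f$ determines $f$ recursively from $f(0)$. Constants solve it, so they are the only solutions.

*None.* Let $L_{i,i+1}=p_i\in(0,1)$ and $L_{i,0}=1-p_i$, with $\prod_ip_i>0$. Invariance forces $\eta_i=\eta_0p_0\cdots p_{i-1}$. The equation at $0$ then telescopes to $\eta_0=\eta_0(1-\prod_ip_i)$, so $\eta=0$.

*Exactly one.* Any irreducible birth and death chain is an example, by Theorem 1.

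*Several.* Let $f(i)=2^i$ for even $i$ and $f(i)=2^{-i}$ for odd $i$. Then $f(0)$ lies strictly between $f(1)$ and $f(2)$. For $i\ge1$, $f(i)$ lies strictly between $f(i-1)$ and $f(i+2)$. We can therefore give these two jumps from each state positive probabilities so that $Uf=f$. This $U$ is irreducible and almost upper triangular. With $\pi$ from Theorem 1, set $L_{ij}=\pi_jU_{ji}/\pi_i$. This is an irreducible almost lower triangular transition matrix. It has the non-proportional invariant measures $(\pi_i)$ and $(\pi_if(i))$. ∎
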